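\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\def\P{{\mathbf P}}
\def\Q{{\mathbf Q}}
\def\R{{\mathbf R}}
\def\O{{\mathcal O}}
\def\B{{\mathcal B}}
\def\NN{{\mathcal N}}
\def\eps{\varepsilon}
\def\qed{\hfill$\square$\medskip}
\newcommand{\pf}[1]{\noindent{\it #1:}\ }
\title{Rational Points of Bounded Height on Product Kummer Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $X$ be the Kummer surface of a product of two elliptic curves with rational 2-torsion over a number field. Let $D$ be any ample class in the span of the 24 standard rational curves on $X$, and let $A$ be the least $D$-degree of a rational curve. We prove that only $O(B^{3/(8A)+\eps})$ points of height at most $B$ lie off the rational curves of degree less than $16A/3$. This determines the arithmetic stratification up to that degree, with no further condition on $D$. For non-isomorphic elliptic curves we lower McKinnon's exponent $\alpha$ for the complement of the 24 curves to $2\alpha/5+\eps$. For isomorphic curves and symmetric $D$ we find the exact order of growth on that complement.
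\end{abstract}

\section{Introduction}

Let $X$ be a $K3$ surface over a number field $K$, and let $H_D$ be a height, relative to $K$, attached to an ample class $D$. For a subset $W$ of $X$, put
\[N_{W,D}(B)=\#\{P\in W(K)\mid H_D(P)\le B\}.\]
By a {\it rational curve} we mean a curve birational to $\P^1$ over $K$. Such a curve $R$ has $N_{R,D}(B)\asymp B^{2/(D.R)}$ by Schanuel's theorem [Sch], while any other irreducible curve has $O(B^\eps)$ points. Batyrev and Manin [BM] conjectured that for each $\eps>0$ only $O(B^\eps)$ points remain after finitely many curves are removed. The layers of their {\it arithmetic stratification}, which are the closed sets that successively carry almost all the remaining points, should therefore be the rational curves in order of degree. This follows from Vojta's conjecture [M2].

McKinnon [M1] proved an unconditional result for the Kummer surface of a product $C_1\times C_2$ of elliptic curves. This surface contains 24 standard rational curves. They span an 18-dimensional space $\NN$ of divisor classes, which contains every class if $C_1$ and $C_2$ are not geometrically isogenous. Let $U$ be their complement. For ample $D\in\NN$ satisfying a positivity condition, he showed that $N_{U,D}(B)\ll B^{\alpha}\log B$, with an explicit $\alpha$. Under a further inequality on $D$, he deduced that the rational curves of least degree form the first layer.

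Two later tools apply to this problem. Salberger [Sa], developing the determinant method of Heath-Brown [HB], showed that on a surface of degree $d$ over $\Q$ all but $O(B^{3/\sqrt d+\eps})$ points lie on $O(B^{3/(2\sqrt d)+\eps})$ curves of bounded degree. See [PS] for the method over number fields. Bombieri and Zannier [BZ], Naccarato [Na] and Dujella [Du] proved a uniform bound $O(B^\eps)$ for elliptic curves with a rational point of order two. Summing it over the fibres of the two natural elliptic fibrations of $X$ replaces $\alpha$ by $\alpha/2+\eps$. Related counts of small points on quadratic twists are due to Le Boudec [LB] and Petit [Pe].

In this paper we obtain the exponents $2\alpha/5$ and $3/(8A)$ off the rational curves of small degree, where $A$ is the least degree of a rational curve. The second exponent needs no hypothesis on the ample class $D\in\NN$. It gives the first layer of the stratification, and every later layer of degree less than $16A/3$ (Corollary 1). For comparison, take the polarization $D_0$ of degree 28 for which all 24 curves have degree one, and suppose $C_1\not\cong C_2$. The exponent for $U$ is $1$ in [M1]. Salberger's exponent is $3/\sqrt{28}=0.566\ldots$, before his exceptional curves are counted, and the fibration argument gives $1/2$. We obtain $3/8$.

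Passing below $\alpha/2$ matters when $C_1\cong C_2$, since the graphs of isomorphisms can then contribute $B^{\alpha/2}$ points. Corollary 2 shows that they carry almost all points of $U$ whenever the sixteen exceptional curves have equal degree. In that case our bound for $N_{U,D}$ is optimal.

We do not prove the conjecture of Batyrev and Manin. For $D_0$ and $C_1\not\cong C_2$, a gap remains between $3/8$ and the exponent $2/9$ supplied by curves of degree 9. Also, when $D^2$ is large compared with $A^2$, our exponents need not be smaller than $3/\sqrt{D^2}$.

The proof has two parts. We sort points by their contact with eight of the 24 curves. Each class lifts to a twist of a quartic surface covering $X$, where it lies in a small box in which the quartic has large coefficients. We then use Cremona transformations to reduce an arbitrary polarization to $D_0$ and one elliptic fibration.

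\section{Geometric Preliminaries}

As in [M1], we assume that the 2-torsion of $C_1$ and $C_2$ is rational. Write the curves as $w^2=f(x)$ and $w^2=g(y)$, where $f=f_1f_2f_3f_4$ and $g=g_1g_2g_3g_4$ are squarefree products of binary linear forms over $K$. Let $S$ be the blow-up of $\P^1\times\P^1$ at the sixteen points $f_i=g_j=0$. Then $X$ is the double cover
\[z^2=f(x)g(y)\]
of $S$, branched along the strict transforms of the eight lines $f_i=0$ and $g_j=0$. Let $L_i$ and $M_j$ be the ramification curves, and $E_{ij}$ the curves above the sixteen points. The complement of these 24 curves is $U=\{z\neq0\}$. Since $X$ is not uniruled, it has only finitely many curves of geometric genus zero and bounded degree. The same holds for a smooth quartic surface.

The fibres of $x$ and $y$ have classes $F_1=2L_i+\sum_jE_{ij}$ and $F_2=2M_j+\sum_iE_{ij}$. The space $\NN$ is the pullback of $\mathrm{Pic}(S)\otimes\R$. Write its elements as $[a,b;e]=aF_1+bF_2-\sum e_{ij}E_{ij}$. Then
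\[[a,b;e].[a',b';e']=2\Big(ab'+a'b-\sum e_{ij}e'_{ij}\Big),\]
and the degrees of $[a,b;e]$ on $E_{ij}$, $L_i$, $M_j$ are respectively
\begin{equation}\label{degs}
2e_{ij},\qquad b-\sum_je_{ij},\qquad a-\sum_ie_{ij}.
\end{equation}
Put $E=\sum E_{ij}$, $L=\sum L_i$ and $M=\sum M_j$, so that $4F_1=E+2L$ and $4F_2=E+2M$. We shall use three further classes:
\begin{align*}
\Theta&=F_1+F_2-\tfrac14E=\tfrac14E+\tfrac12(L+M)=F_1+\tfrac12M=F_2+\tfrac12L,\\
D_0&=F_1+F_2+2\Theta=E+\tfrac32(L+M),\\
F_3&=F_1+2F_2-E_{11}-E_{22}-E_{33}-E_{34}\\
&=E_{12}+E_{42}+2(M_2+E_{32}+L_3+E_{31}+M_1)+E_{21}+E_{41}.
\end{align*}
By (\ref{degs}) all three are nef, and $D_0$ is ample, with degree one on each of the 24 curves. The class $F_3$ is the pullback of a nef class of square $0$ and anticanonical degree $2$, which defines a ruling of $S$. It therefore defines an elliptic fibration of $X$, one of those classified in [Og]. The ramification curves $L_1$ and $L_2$ are sections, so the generic fibre has a rational point of order two.

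A {\it frame} is a $K$-morphism $S\to\P^1\times\P^1$ which sends the eight branch curves to four fibres of each projection, and which is the blow-up of their sixteen crossing points. Every frame gives an equation for $X$ of the above shape, with its own classes $E_{ij}$, $F_k$, $D_0$ and the same space $\NN$. For a permutation $\sigma$ of $\{1,2,3,4\}$, put
\[r_\sigma=F_1+F_2-\sum_iE_{i\sigma(i)}.\]
Reflections in such classes occur in the work of Keum and Kond\=o [KK] on $\mathrm{Aut}(X)$.

\begin{lem}\label{frame}
Let $c\in\NN$ be ample with rational coefficients. There is a frame in which $c.r_\sigma\ge0$ for every $\sigma$.
\end{lem}

\pf{Proof} The numbers $c.(F_1+F_2)$ are positive with bounded denominator. Choose a frame minimizing this number, and suppose that $c.r_\sigma<0$. Then $r_\sigma$ is not effective, so the four points indexed by $(i,\sigma(i))$ lie on no curve of bidegree $(1,1)$. No two of them lie on a fibre. Their blow-up is thus a split del Pezzo surface of degree four.

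On this surface let $h_1,h_2$ be the fibre classes, let $e_1,\dots,e_4$ be the exceptional classes, and put $r=h_1+h_2-\sum e_i$. The conic classes $h_k'=h_k+r$ define a second morphism to $\P^1\times\P^1$, which contracts the four disjoint lines $e_i'=e_i+r$. The branch curves have classes $h_k-e_i=h_k'-e_i'$, so they again map to four fibres of each projection. Blowing up their twelve remaining crossings recovers $S$. We obtain a frame with $F_1'+F_2'=F_1+F_2+2r_\sigma$, contrary to minimality. \qed

\begin{lem}\label{cone}
Let $c,D\in\NN$ be ample, with $c.r_\sigma\ge0$ for every $\sigma$. Let $A$ be the least $D$-degree of a rational curve. Then either $c.D\ge A\,c.D_0$, or else $c.D\ge7A\,c.F_3$ after renumbering the $f_i$ and $g_j$ and possibly exchanging $x$ and $y$.
\end{lem}

\pf{Proof} If $c$ is a non-negative combination of the 24 curves, the first inequality holds. Otherwise $c.Q<0$ for some $Q=[a,b;e]$ spanning an extremal ray of the cone on which all the numbers (\ref{degs}) are non-negative. We first determine $Q$.

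We may assume $a\le b$. The Hodge index theorem gives $Q^2<0$, so $2ab<\sum e_{ij}^2\le4a^2$. If $a=b$, then $e/a$ is bounded entrywise by a doubly stochastic matrix. By Birkhoff's theorem $Q$ is then a non-negative combination of the $r_\sigma$ and $E_{ij}$, which is impossible. Hence $a<b<2a$.

Join row $i$ to column $j$ when $e_{ij}>0$. Call a row {\it tight} if its sum is $b$, and a column tight if its sum is $a$. The graph is a forest, since along a cycle we could perturb $e$ with alternating signs, contradicting extremality. Suppose every component had a vertex that is not tight. Working from the leaves towards that vertex, we could adjust $e$ to follow any small change of $b$ while keeping all tight vertices tight. This again contradicts extremality.

So some component consists of $p$ tight rows and $q$ tight columns. Then $pb=qa$, and $(p,q)$ is $(2,3)$ or $(3,4)$. Scale so that $(a,b)=(p,q)$. The component has $2p$ edges, and each of its rows has at least two because $b>a$, hence exactly two. Up to renumbering, $e$ is therefore one of
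\[\begin{pmatrix}2&0&1&0\\0&2&1&0\\0&0&0&*\\0&0&0&*\end{pmatrix},\qquad
\begin{pmatrix}3&0&0&1\\0&3&0&1\\0&0&3&1\\0&0&0&0\end{pmatrix},\qquad
\begin{pmatrix}3&0&1&0\\0&3&0&1\\0&0&2&2\\0&0&0&0\end{pmatrix}.\]
For $i,j\in\{3,4\}$ put $G_{ij}=F_1+F_2-E_{11}-E_{22}-E_{ij}$. This is the effective class coming from the $(1,1)$-curve through three of the sixteen points. If that curve passes through a fourth, then $G_{ij}$ contains one of the 24 curves. If not, $G_{ij}$ is a double cover of $\P^1$ branched at two rational points, hence a rational curve. In both cases $D.G_{ij}\ge A$.

For the first matrix, increase the starred entries until their sum is 2. This subtracts an effective class from $Q$, and leaves the effective class $e_{34}G_{34}+e_{44}G_{44}+(F_2-E_{13}-E_{23})$. For the second matrix, $Q=3G_{33}+(F_2-E_{14}-E_{24}-E_{34})$ is also effective. Since $c.Q<0$, we have the third matrix.

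Now set
\begin{align*}
(R_1,\dots,R_9)&=(G_{33},E_{44},M_4,E_{14},L_1,E_{12},M_2,E_{42},E_{32}),\\
(R_1',\dots,R_9')&=(G_{34},E_{43},M_3,E_{23},L_2,E_{21},M_1,E_{41},E_{31}).
\end{align*}
The two lists are exchanged by swapping rows $1,2$, columns $1,2$ and columns $3,4$. They form orthogonal diagrams of type $\tilde D_8$: the classes $R_3,\dots,R_7$ form a chain, $R_1,R_2$ meet $R_3$, and $R_8,R_9$ meet $R_7$. The curve $L_3$ meets only $R_9$ and $R_9'$. These nineteen classes thus have a Gram matrix of rank 18, and they span $\NN$. The relation between them says that
\[J=R_1+R_2+2(R_3+\dots+R_7)+R_8+R_9\]
equals its primed counterpart. Write
\[c=uL_3+\sum u_kR_k+\sum u_k'R_k',\qquad u=c.J>0.\]

We claim that all coefficients can be taken non-negative. Intersecting $c$ with $R_3,\dots,R_7$ shows that the sequence
\begin{equation}\label{convex}
u_1+u_2,\ u_3,\ u_4,\ u_5,\ u_6,\ u_7,\ u_8+u_9
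\end{equation}
is convex. Intersecting with $r_{\rm id}=R_1-R_2$ and with $R_2$ gives $2u_1\le2u_2\le u_3$, so the sequence is non-decreasing. Intersecting with $R_8$ gives $2u_8\le u_7\le u_8+u_9$, so $u_9\ge u_8$. Thus all the $u_k$ are non-negative once $u_1$ and $u_8$ are. The same holds for the $u_k'$.

Intersecting with $R_9$ gives $u_8\ge u_7-u_9\ge u_9-u$. Hence
\[u_8+u_8'\ge u_9+u_9'-2u=c.L_3>0.\]
We also compute
\[u_1+u_1'=-\tfrac12\,c.Q>0,\qquad
u_1+u_8'=\tfrac12\,c.(F_1+F_2-E_{13}-E_{22}-E_{34}-E_{41})\ge0,\]
and symmetrically $u_1'+u_8\ge0$. So $\min(u_1,u_8)+\min(u_1',u_8')\ge0$. Adding a multiple of the relation makes both minima non-negative, which proves the claim.

By convexity the sum of (\ref{convex}) is at least $7u_5$. Since $c.F_3=u_5+u_5'$, we get $c.D\ge A\sum(u_k+u_k')\ge7A\,c.F_3$. \qed

\section{Arithmetic Preliminaries}

Normalize the absolute values $|\cdot|_v$ by the local norms, so that the product formula holds. Let $\|\cdot\|_v$ be the maximum norm of a vector, or of the coefficients of a form, and put $H(x)=\prod_v\|x\|_v$. The notation $\ll_v$ allows a constant depending on $v$ which equals 1 outside a fixed finite set of places. Implied constants may depend on $K$, the frame, the chosen heights and $\eps$.

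\begin{lem}\label{descent}
(a) For each class in $K^*/K^{*2}$, there are $O(B^\eps)$ points $x\in\P^1(K)$ with $H(x)\le B$ and $f(x)$ in that class, uniformly in the class. The same holds for $g$.

(b) For $k=1,2,3$ there is a dense open subset of $X$ which meets each fibre of $F_k$ in $O(B^\eps)$ rational points with $H_D\le B$, uniformly in the fibre.
\end{lem}

\pf{Proof} Dujella [Du, Theorem 1.1 and Corollary 1.3] proves the following. If an elliptic curve over $K$ has a rational point of order two and a Weierstrass equation of height at most $T$, then it has $O_{K,\eps}(T^\eps)$ rational points with abscissa of height at most $T$. For (a), represent the class by one value $f(x)$, and apply this to the corresponding twist of $C_1$ with $T\ll B^{O(1)}$. For (b), specialize a fixed Weierstrass model of the generic fibre. On a dense open set its coefficients and coordinates have height $\ll B^{O(1)}$. \qed

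A {\it box} $\B$ in $K^n$ is given by an adelic matrix $(\gamma_v)\in GL_n({\mathbf A}_K)$. Its points are the $x\in K^n$ with $\|\gamma_v^{-1}x\|_v\le1$ for all $v$. Its volume, and the size of a form $\Phi$ on it, are
\[V=\prod_v|\det\gamma_v|_v,\qquad
\|\Phi\|_{\B}=\prod_v\|\Phi\|_{\B,v},\quad\mbox{where }\|\Phi\|_{\B,v}=\|\Phi\circ\gamma_v\|_v.\]
Neither depends on the choice of $K$-linear coordinates. Dilation by a fixed idele changes both by bounded factors, and we shall suppress such dilations.

The {\it standard box} with sides $B_1\ge\dots\ge B_n$ has $\gamma_v=1$ at finite places and $\gamma_v=\mathrm{diag}(B_i^{1/[K:\Q]})$ at infinite places. By the adelic form of Minkowski's second theorem [BV], every box lies between two bounded dilations of a standard box, in coordinates given by its successive minima. If $B_n<1$, all points of the standard box satisfy $X_n=0$. If $B_n\ge1$, it has $O(V)$ points. If $\prod X_i^{m_i}$ occurs in $\Phi$, then $\|\Phi\|_\B\ge\prod B_i^{m_i}$ by the product formula.

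The next lemma is Salberger's global determinant method [Sa], with the saving from large coefficients found by Ellenberg and Venkatesh [EV] and Walsh [Wa]. We need it for arbitrary boxes, so we give a proof.

\begin{lem}\label{det}
Let $r\in\{1,2\}$, and let $\Phi$ be an absolutely irreducible form over $K$ of degree $d\ge2$ in $r+2$ variables. For a box $\B$ of volume $V$, put
\[\Xi=\big(V^d/\|\Phi\|_\B\big)^{1/(rd^{1+1/r})}.\]
Then some form of degree $O_{K,d}((1+\Xi)\log(2+V))$, not divisible by $\Phi$, vanishes at all zeros of $\Phi$ in $\B$.
\end{lem}

\pf{Proof} We may assume that $\B$ is standard. If a side is less than 1, a linear form suffices. So assume all sides are at least 1, in which case $\|\Phi\|_\B\ge H(\Phi)\ge1$. Let $k\ge d+\log V$, and suppose that no form of degree $k$ has the required property. It suffices to show that $k\ll(1+\Xi)\log(2+V)$.

Put $n_k=\binom{k+r+1}{r+1}$ and $s=n_k-n_{k-d}=dk^r/r!+O(k^{r-1})$. Choose forms $\phi_1,\dots,\phi_s$ which, together with the products of $\Phi$ and the monomials of degree $k-d$, are a basis of the forms of degree $k$. Let $\Omega$ be the determinant of this basis with respect to the monomials. By assumption there are zeros $P_1,\dots,P_s$ in $\B$ for which
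\[\Delta(\Phi;P)=\det(\phi_a(P_b))/\Omega\neq0.\]
This quantity does not depend on the $\phi_a$. A matrix $\gamma$ acts on forms of degree $k$ with determinant $(\det\gamma)^{n_0+\dots+n_{k-1}}$. Hence, for any scalar $c\ne0$,
\[\Delta(\Phi;P)=(\det\gamma)^{w}c^{-n_{k-d}}\Delta(c^{-1}\Phi\circ\gamma;\gamma^{-1}P),\]
where $w=n_{k-d}+\dots+n_{k-1}=dn_{k-d}+O(k^r)$. At each place take $\gamma=\gamma_v$, and choose $c$ so that $\Phi_v=c^{-1}\Phi\circ\gamma_v$ has norm 1. Call the last factor $\Delta_v$. Since $\log V\le k$, the product formula gives
\begin{equation}\label{product}
-\sum_v\log|\Delta_v|_v=rd^{1+1/r}n_{k-d}\log\Xi+O(k^{r+1}).
\end{equation}

At an infinite place, a unitary substitution makes the coefficient of $X_1^d$ in $\Phi_v$ of size $\asymp1$. Take for the $\phi_a$ the monomials of degree less than $d$ in $X_1$. Up to sign, $\Omega$ is then the $n_{k-d}$-th power of that coefficient, so $\log|\Delta_v|_v\le O(k^{r+1})$. At a finite place, Gauss's lemma lets us take the $\phi_a$ integral and $\Omega$ a unit, so $|\Delta_v|_v\le1$.

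Call a finite place of norm $q$ {\it good} if $q>d$ and the reduction of $\Phi_v$ is absolutely irreducible. To bound $\mathrm{ord}_v\Delta_v$ from below at such a place, we may assume the $P_b$ primitive at $v$. Suppose that $s_\zeta$ of them reduce to a point $\zeta$ of multiplicity $m_\zeta$. Take suitable affine coordinates centred at a lift of $\zeta$. By Weierstrass preparation, the completed local ring of $\Phi_v=0$ at $\zeta$ has $m_\zeta$ generators as a module over $\O_v[[t_1,\dots,t_r]]$. Expand the $\phi_a$ in products of these generators and monomials in the $t_i$.

A product of degree $j$ has valuation at least $j$ at our $s_\zeta$ points, and there are $m_\zeta\binom{j+r}{r}$ products of degree at most $j$. Every $s_\zeta\times s_\zeta$ minor formed from these points therefore has valuation at least
\[\kappa\,m_\zeta^{-1/r}s_\zeta^{1+1/r}-rs_\zeta,\qquad\kappa=\frac{r}{r+1}(r!)^{1/r}.\]
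The Lang--Weil estimate gives $\sum_\zeta m_\zeta\le q^r+O(q^{r-1/2})$. By Laplace expansion and H\"older's inequality,
\[\mathrm{ord}_v\Delta_v\ge\kappa s^{1+1/r}\big(q^{-1}-O(q^{-3/2})\big)-rs.\]

By Noether's irreducibility forms, the product of the norms of the finite places that are not good is $\ll H(\Phi)^{O(1)}$. So the sum of $q^{-1}\log q$ over good places with $q\le k$ lies between $\log k-\log\log(3\|\Phi\|_\B)-O(1)$ and $\log k+O(1)$. Also $\kappa s^{1+1/r}=rd^{1+1/r}n_{k-d}+O(k^r)$. Inserting these estimates in (\ref{product}) gives $k\ll\Xi\log(3\|\Phi\|_\B)$. Finally, $\log\|\Phi\|_\B=d\log V-rd^{1+1/r}\log\Xi$ and $-\Xi\log\Xi\le1$. \qed

\begin{lem}\label{curves}
Let $\B$ be a standard box in $K^4$ of volume $V$, with all sides at least 1. Let $\Gamma\subset\P^3$ be a $K$-irreducible curve of degree $\delta$. Suppose that $\delta\ge12$, or that $\Gamma$ is geometrically reducible, or that $\delta\ge4$ and $\Gamma$ has positive geometric genus. Then the number of points of $\Gamma(K)$ represented in $\B$ is $O((\delta^2+V^{1/6})V^\eps)$.
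\end{lem}

\pf{Proof} Binyamini, Cluckers and Kato [BCK, Theorem 1] show that $\Gamma$ has $O_K(\delta^2T^{2/\delta}(\log T)^{12})$ rational points of height at most $T\ge3$. Our points have height at most $V$. This settles $\delta\ge12$, on treating $\delta\ge\log V$ and $\delta<\log V$ separately. A geometrically reducible $\Gamma$ of bounded degree has $O(1)$ rational points by B\'ezout's theorem.

In the remaining case, choose bounded integers $c_i$ so that $(-c_1:-c_2:-c_3:1)$ is off the cone over $\Gamma$ with vertex at some smooth geometric point of $\Gamma$. The forms $X_i+c_iX_4$ map $\Gamma$ birationally to a plane curve $\Psi=0$ of degree $\delta$. They map $\B$ into a box $\B'$ with sides $\asymp B_1,B_2,B_3$. Since $\Psi$ is irreducible, it contains a monomial free of $X_3$, so $\|\Psi\|_{\B'}\gg B_2^4$. Since its genus is positive, it contains a monomial divisible by $X_1^2$, so $\|\Psi\|_{\B'}\gg B_1^2B_3^2$. Thus $\|\Psi\|_{\B'}\gg(B_1B_2B_3)^{4/3}$, and Lemma \ref{det} applies with
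\[\Xi\ll(B_1B_2B_3)^{(3\delta-4)/(3\delta^2)}\le V^{1/6}.\]
B\'ezout's theorem finishes the proof. \qed

\section{The Main Theorem}

For $P=(x,y,z)$, write $H_1(P)=H(x)$ and $H_2(P)=H(y)$. Given an ample $D\in\NN$, let $\alpha>0$ be any number such that
\begin{equation}\label{alpha}
H_1H_2\ll H_D^{\alpha/2}\quad\mbox{on }U(K).
\end{equation}
The exponent in [M1, Theorem 1] is such a number. In the notation of that paper it is
\[\alpha=\max\Big\{\frac{2\gamma_1+2\gamma_2}{\gamma_1\gamma_2+\gamma_2c_1+\gamma_1c_2},\ \frac2{\gamma_1+c_1},\ \frac2{\gamma_2+c_2}\Big\},\]
with positive denominators, and [M1, Lemma 1] gives $H_D\gg H_1^{c_1}H_2^{c_2}\max(H_1^{\gamma_1},H_2^{\gamma_2})$ on $U(K)$. The logarithm of the right side is piecewise linear in $(\log H_1,\log H_2)$. Evaluating it at $(1,0)$, $(\gamma_2,\gamma_1)$ and $(0,1)$ gives (\ref{alpha}).

\begin{thm}
Let $D\in\NN$ be ample, and let $A$ be the least $D$-degree of a rational curve on $X$. Let $\beta$ be any one of the following numbers:

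\medskip
i) $\beta=3/(8A)$;

\medskip
ii) $\beta=2\alpha/5$, where $\alpha$ satisfies (\ref{alpha});

\medskip
iii) $\beta=6/(3a+3b-8e)$, if $D=aF_1+bF_2-eE$.

\medskip\noindent
Let $C$ be the union of the finitely many rational curves of $D$-degree less than $2/\beta$. Then for every $\eps>0$,
\[N_{X\setminus C,D}(B)=O(B^{\beta+\eps}).\]
\end{thm}

\begin{cor}
For every ample $D\in\NN$,
\[N_{X,D}(B)=\sum_{D.R<16A/3}N_{R,D}(B)+O(B^{3/(8A)+\eps}),\]
where $R$ runs over rational curves. In particular $N_{X,D}(B)\asymp B^{2/A}$. The rational curves of degree less than $16A/3$, taken in order of degree, give the initial layers of the arithmetic stratification.
\end{cor}

Call a rational curve meeting $U$ a {\it graph} if it has degree one for both $F_1$ and $F_2$.

\begin{cor}
i) If $C_1$ and $C_2$ are not isomorphic over $K$, then
\[N_{U,D}(B)\ll B^{2\alpha/5+\eps}\quad\mbox{and}\quad N_{U,D_0}(B)\ll B^{3/8+\eps}.\]

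ii) If they are isomorphic, then $N_{U,D}(B)\ll B^{\alpha/2}$. For every ample $D=aF_1+bF_2-eE$ we have
\[N_{U,D}(B)\asymp B^{2/(a+b-4e)},\]
and the points of $U$ off the graphs number $O(B^\theta)$ for some $\theta<2/(a+b-4e)$.
\end{cor}

To see the result in concrete terms, take $D=F_1+F_2-eE$ with $e>0$ small. Then $H_D\ll H_1H_2$ on $U(K)$, and we may take $\alpha=2/(1-2e)$. It follows that, apart from the graphs, there are $O(T^{8/5+\eps})$ pairs $x,y\in\P^1(K)$ of height at most $T$ for which $f(x)g(y)$ is a non-zero square. The argument of [M1] gives $T^4$, and Lemma \ref{descent} alone gives $T^{2+\eps}$.

\medskip
\pf{Proof of Corollary 1} Apply Theorem 1(i). Distinct curves meet in finitely many points, and each term of the sum has order $B^{2/(D.R)}$ with $2/(D.R)>3/(8A)$. \qed

\pf{Proof of Corollary 2} Let $R$ be a rational curve meeting $U$. The fibres of $F_1$ and $F_2$ that meet $U$ have genus one, so $R.F_k\ge1$ for $k=1,2$. Also $R.\Theta\ge R.F_k$. A graph is given by $y=\rho x$, where $\rho\in GL_2(K)$ and $f(x)g(\rho x)$ is a square. This means that $g\circ\rho\in K^{*2}f$. So graphs exist exactly when $C_1\cong C_2$ over $K$. They have $R.E=4$ and $R.\Theta=1$.

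Restricting (\ref{alpha}) to $R$ gives $D.R\ge4/\alpha$ for a graph, and $D.R\ge6/\alpha$ otherwise. Theorem 1(ii) removes only curves of degree less than $5/\alpha$, so both bounds involving $\alpha$ follow. If $R$ is not a graph, then $D_0.R\ge7>16/3$. The bound for $D_0$ thus follows from Theorem 1(i), with $A=1$.

Finally, write $aF_1+bF_2-eE=(a-4e)F_1+(b-4e)F_2+4e\Theta$. The three coefficients are positive by (\ref{degs}). Hence $D.R\ge a+b-4e$, with equality exactly for graphs. Since $6/(3a+3b-8e)<2/(a+b-4e)$, Theorem 1(iii) completes the proof. \qed

\pf{Proof of Theorem 1} We first count points according to their heights with respect to $E$ and $L+M$. For $P=(x,y,z)\in U(K)$, put
\[\phi_v=\frac{|f(x)|_v}{\|x\|_v^4},\quad\psi_v=\frac{|g(y)|_v}{\|y\|_v^4},\quad
\lambda_v=\max\Big(1,\frac{\psi_v}{\phi_v}\Big)^{1/2},\quad\mu_v=\max\Big(1,\frac{\phi_v}{\psi_v}\Big)^{1/2}.\]
The divisors of $f$ and $g$ on $X$ are $E+2L$ and $E+2M$, and $L$ is disjoint from $M$. So on $U(K)$ we may take
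\[H_E=\prod_v\max(\phi_v,\psi_v)^{-1},\qquad H_L=\prod_v\lambda_v,\qquad H_M=\prod_v\mu_v.\]
These heights are $\gg1$, and the product formula gives
\begin{equation}\label{heights}
H_1^4=H_EH_L^2,\qquad H_2^4=H_EH_M^2.
\end{equation}

\begin{lem}\label{main}
There is a dense open set $U'\subset U$ such that, for all $B,Y,Z\ge1$ and $\eps>0$, the number of $P\in U'(K)$ with $H_D(P)\le B$, $H_E(P)\le Y$ and $H_L(P)H_M(P)\le Z$ is
\[\ll B^\eps\min\big\{Y,\ Y^{1/2}+Z^{1/2},\ Y^{3/8}Z^{1/2}\big\}.\]
\end{lem}

\pf{Proof} All the heights involved are $\ll B^{O(1)}$. By dyadic subdivision we may assume $H_E\asymp Y$ and $H_LH_M\asymp Z$. Using the finiteness of the class group and the unit theorem, scale $x$ so that $\|x\|_v\asymp_v1$ at finite places and $\|x\|_v\asymp H_1^{[K_v:\R]/[K:\Q]}$ at infinite places. Do the same for $y$.

\medskip\noindent
STEP I: The bound $Y$. Outside a fixed finite set of places, if $f(x)$ has odd valuation at $v$ then so does $g(y)$, and $v$ contributes at least its norm to $H_E$. The product of these primes thus has norm $O(Y)$. It determines the common square class of $f(x)$ and $g(y)$ up to $O(1)$ choices. Now apply Lemma \ref{descent}(a).

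\medskip\noindent
STEP II: The bound $Y^{1/2}+Z^{1/2}$. Put $t=z/g(y)$. Then
\begin{equation}\label{t}
f(x)=t^2g(y),\qquad|t|_v=\frac{\mu_v\|x\|_v^2}{\lambda_v\|y\|_v^2}.
\end{equation}
One of $\lambda_v,\mu_v$ equals 1, so both lie in $|K_v^*|_v$. In particular the $\lambda_v$ at finite places define an integral ideal of norm at most $H_L$. We have $\phi_v\ll_v\lambda_v^{-2}$, and the $f_i$ are pairwise independent. So some index $i(v)$ satisfies $|f_{i(v)}(x)|_v\ll_v\lambda_v^{-2}\|x\|_v$. Take $i(v)=1$ when $\lambda_v=1$.

The {\it $x$-type} of $P$ consists of this ideal, the indices $i(v)$, and the integer parts of $\log H_1$ and of $\log\lambda_v$ for $v\mid\infty$. Define the $y$-type in the same way from the $\mu_v$. By the divisor bound, there are $O(TB^\eps)$ $x$-types with $H_L\le T$, and $O(ZB^\eps)$ pairs of types.

Fix one point of a given $x$-type. Use its values of $\lambda_v$ and of the heights, and let $\xi_v$ be its value of $\|x\|_v$. Up to a bounded dilation, every $x$ of this type lies in the box
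\[\B_1:\qquad|f_{i(v)}(x)|_v\le\xi_v\lambda_v^{-2},\qquad|f_{i(v)+1}(x)|_v\le\xi_v,\]
with indices taken modulo 4. (Such lattices are familiar from the squarefree sieve [Gr].) By (\ref{heights}), the volume of $\B_1$ is $\asymp H_1^2/H_L^2\asymp Y^{1/2}/H_L$. So it represents $O(1+Y^{1/2}/H_L)$ points of $\P^1$. By Lemma \ref{descent}(a), each of them gives $O(B^\eps)$ points $P$. By symmetry we may assume $H_L\ll Z^{1/2}$. Summing over types in dyadic ranges of $H_L$ gives the second bound.

\medskip\noindent
STEP III: Passing to a quartic surface. The third bound follows from the second if $Z\ge Y^{1/4}$, so assume $Z\le Y^{1/4}$. Fix both types. By (\ref{t}), the ratio of two values of $t$ then has bounded height. So $t$ takes $O(1)$ values, and we fix it too. We must show that $O(B^\eps Y^{3/8}Z^{-1/2})$ points remain.

Choose one of them to define $\B_1$ and the analogous box $\B_2$ for $y$, with $\eta_v=\|y\|_v$. Each remaining $P$ is determined by the point $(x:y)$ of the smooth quartic surface
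\[W_t:\qquad\Phi(x,y)=f(x)-t^2g(y)=0.\]
This is a twist of the double cover of $X$ studied by Inose [In]. The point is represented in the box $\B=\B_1\times\B_2$, of volume $V\asymp Y/Z$. Enclose $\B_1$ and $\B_2$ in comparable standard boxes. If a side is less than 1, then $x$ or $y$ is fixed in $\P^1$ and there are $O(B^\eps)$ points. So we may assume that all sides are at least 1.

At a place $v$, rescale the four linear forms defining $\B$ to coordinates $u,u',w,w'$ in which it is the unit polydisc. By (\ref{t}),
\begin{equation}\label{local}
\Phi=a_v\big(f^*(u,u')-\omega g^*(w,w')\big),\qquad|a_v|_v=\xi_v^4\lambda_v^{-2},\quad|\omega|_v=1.
\end{equation}
Here $f^*=uu'(b_1\theta u+b_2u')(b_3\theta u+b_4u')$, with $|\theta|_v\le1$ and the $b_i$ in a fixed finite subset of $K^*$. The form $g^*$ has the same shape. Hence $\|\Phi\|_\B\asymp\prod|a_v|_v\asymp Y$. By Lemma \ref{det}, our points lie on a curve in $W_t$ of degree $O(B^\eps\Xi)$, where
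\[\Xi=Y^{3/16}Z^{-1/4}.\]
The assumption $Z\le Y^{1/4}$ gives $1\ll V^{1/6}\ll\Xi$.

The substitution $y\mapsto\sqrt t\,y$ identifies $W_t$ with $W_1$ over $\overline K$, compatibly with the maps to $X$. Define $U'$ by removing from $U$ the images of the finitely many curves on $W_1$ of geometric genus zero and degree less than 12. Then $U'$ is independent of $t$, and components of this kind can be ignored. Every other component either is a smooth plane cubic or is covered by Lemma \ref{curves}. Step IV shows that a cubic has $O(B^\eps V^{1/6})$ points represented in $\B$. Summing over components therefore gives
\[\ll B^\eps(\Xi^2+\Xi V^{1/6})\ll B^\eps\Xi^2=B^\eps Y^{3/8}Z^{-1/2}\]
points, as required.

\medskip\noindent
STEP IV: Plane cubics. Let the cubic be $\Psi=0$ in the plane $\Pi=\{s=0\}$, and let $\ell=\{s=s'=0\}$ be the residual line. Write $s=s_1(x)+s_2(y)$. Neither $s_1$ nor $s_2$ is zero, since otherwise $\Pi\cap W_t$ would be a smooth quartic or four lines.

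At each place, discard the one of $u,u',w,w'$ that has the largest coefficient in $s$. The other three are coordinates on $\Pi$. Their unit polydiscs define a box $\B'$ in $\Pi$, of volume $V'\asymp V/\|s\|_\B\ll V$. It contains $\B\cap\Pi$, and lies in a bounded dilation of $\B$.

A form $f^*-\omega g^*$ as in (\ref{local}) vanishes on no plane, over any field in which $\omega$ and the $b_i$ are non-zero. Indeed, such vanishing would force $f^*$ or $g^*$ to be a constant times a fourth power. Apply this over the residue field at almost all places, and use compactness at the others. We get $\|\Phi|_\Pi\|_{\B',v}\gg_v|a_v|_v$. Since $\Phi|_\Pi$ is a scalar multiple of $s'\Psi$, it follows that $\|s'\|_\B\|\Psi\|_{\B'}\gg Y$. By Lemma \ref{det} with $r=1$ and $d=3$, the number of points is
\[\ll B^\eps\Big(1+\Big(\frac{V^3\|s'\|_\B}{Y\|s\|_\B^3}\Big)^{1/9}\Big).\]
This is $O(B^\eps V^{1/6})$ provided that $s'$ can be chosen with
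\begin{equation}\label{goal}
\|s\|_\B^3/\|s'\|_\B\gg Y^{1/2}Z^{-3/2}.
\end{equation}
To prove this, note that every binary linear form $\nu$ satisfies
\begin{equation}\label{linear}
\xi_v\lambda_v^{-2}\|\nu\|_v\ll_v\|\nu\|_{\B_1,v}\ll_v\xi_v\|\nu\|_v,
\end{equation}
and similarly for $\B_2$. There are two cases.

Suppose that $\ell$ meets $\{y=0\}$ or $\{x=0\}$, say the former. Let $(x^*,0)$ and $(x',y')$ span $\ell$. Then $f(ax^*+x')$ is independent of $a$. As $f$ is squarefree, $x'$ is proportional to $x^*$. Thus $\ell=\{f_i=g_j=0\}$ for some $i,j$, and we may take $s'=s_1$. We have $\|s\|_\B\ge\max(\|s_1\|_\B,\|s_2\|_\B)$. So (\ref{linear}) and (\ref{heights}) give
\[\|s\|_\B^3/\|s'\|_\B\ge\|s_1\|_\B\|s_2\|_\B\gg H_1H_2Z^{-2}\asymp Y^{1/2}Z^{-3/2}.\]

Otherwise $\ell=\{y=\rho x\}$, with $\rho\in GL_2(K)$ and $f=t^2g\circ\rho$. Since $\rho$ sends the zeros of $f$ to those of $g$, we have $\rho=\tau\rho_0$ with $\tau\in K^*$, where $\rho_0$ and $t^2\tau^4$ belong to fixed finite sets. By (\ref{t}), $|\tau|_v\xi_v\asymp_v(\lambda_v/\mu_v)^{1/2}\eta_v$. The linear forms vanishing on $\ell$ are the forms $\nu(y-\rho x)$. Applying (\ref{linear}) in the two cases $\lambda_v=1$ and $\mu_v=1$ gives
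\[\eta_v\mu_v^{-1/2}\|\nu\|_v\ll_v\|\nu(y-\rho x)\|_{\B,v}\ll_v\eta_v\lambda_v^{1/2}\|\nu\|_v.\]
Hence $\|s\|_\B\gg H_2H_M^{-1/2}\asymp Y^{1/4}$. For $s'$ we may take $\nu$ to be one of the two coordinates, and then $\|s'\|_\B\ll H_2H_L^{1/2}\asymp Y^{1/4}Z^{1/2}$. This proves (\ref{goal}), and the lemma. \qed

Call a class $J\in\NN$ {\it admissible} if there is a dense open set $X'\subset X$ such that, for every $\eps>0$,
\[\#\{P\in X'(K)\mid H_J(P)\le T,\ H_D(P)\le B\}\ll TB^\eps\qquad(T,B\ge1).\]
The admissible classes form a convex set, since the height of a convex combination is $\gg$ the least of the heights. This set is stable under adding effective real classes, whose heights are $\gg1$ on a dense open set.

It suffices to prove that $\beta'D$ is admissible for every $\beta'>\beta$. Indeed, there are then $O(B^{\beta'+\eps})$ points off finitely many curves, and each of those curves not in $C$ contributes $O(B^\beta)$.

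By Lemma \ref{descent}(b) and Schanuel's theorem, $2F_1$, $2F_2$ and $2F_3$ are admissible. By Lemma \ref{main} and dyadic subdivision, so is $\frac38E+\frac12(L+M)$. Adding multiples of $L+M$ shows that $\frac38D_0$ and $\frac32\Theta$ are admissible. All of this holds in every frame.

For (iii), write
\[D=\tfrac12(a-4e)\cdot2F_1+\tfrac12(b-4e)\cdot2F_2+\tfrac83e\cdot\tfrac32\Theta.\]
The three coefficients are positive with sum $1/\beta$, so $\beta D$ is admissible.

For (ii), observe that the minimum in Lemma \ref{main} is at most $2(YZ)^{2/5}$. To see this, use the third bound if $Z\le Y^{1/4}$, the second if $Y^{1/4}\le Z\le Y^4$, and the first if $Z\ge Y^4$. Thus $\frac25(E+L+M)=\frac45(F_1+F_2)$ is admissible. By (\ref{alpha}), so is $\frac25\alpha D$.

For (i), let $\beta'>\beta=3/(8A)$. We show that $\beta'D$ is the sum of an admissible class and a big class. Such sums form an open convex subset of $\NN$. If $\beta'D$ lay outside it, there would be a non-zero $c\in\NN$ that is non-negative on all big classes in $\NN$ and satisfies
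\begin{equation}\label{sep}
c.J\ge\beta'\,c.D\qquad\mbox{for every admissible }J.
\end{equation}
Such a $c$ is the pullback of a nef class on $S$, so it is nef and $c.D>0$. Choose a rational class $c'\in\NN$ near $c$, with $c'-c$ ample and $\beta\,c'.D<\beta'\,c.D$. Apply Lemmas \ref{frame} and \ref{cone} to $c'$. Since $2/7<3/8$, there is a frame in which $J=\frac38D_0$ or $J=2F_3$ satisfies $c'.J\le\beta\,c'.D$. This $J$ is effective and admissible, and
\[c.J\le c'.J\le\beta\,c'.D<\beta'\,c.D.\]
This contradicts (\ref{sep}), and Theorem 1 follows. \qed

\end{document}
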